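\documentclass[letterpaper]{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Surface Quivers and Radical Vectors: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Seven singles out, among the quivers of finite mutation type, those that come from triangulations of surfaces: they are the ones in which every basic subquiver supports a radical vector of a prescribed form. The original proof combines a long case analysis with the computer-assisted classification of Felikson, Shapiro and Tumarkin. We give a short proof that needs neither. In one direction, the radical vectors are read off from the triangles. In the other, the triangles are recovered from the radical vectors, in the way a graph is recovered from its line graph.
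\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Fomin, Shapiro and Thurston \cite{FST} attached a quiver to each triangulation of a surface with marked points, and showed that these quivers have finite mutation type. By the classification of Felikson, Shapiro and Tumarkin \cite{FSTu}, only eleven other mutation classes of connected quivers with at least three vertices are finite. Seven \cite{S} found a linear-algebraic criterion that separates the surface quivers from these exceptions. In this paper we give an elementary proof of his criterion.

Let us fix the terminology. A quiver $Q$ is a weighted directed graph given by a skew-symmetric integer matrix $B^Q=(b(x,y))$: there is an edge of weight $b(x,y)$ from $x$ to $y$ whenever $b(x,y)>0$. In that case $y$ is an \emph{out-neighbor} of $x$, and $x$ is an \emph{in-neighbor} of $y$. We write $x\to y$ for a single edge (weight $1$) and $x\Rightarrow y$ for a double edge (weight $2$), which counts as two arrows. Subquivers are always full, and cycles are subquivers, so they have no chords. The mutation $\mu_k$ of \cite{CAII} changes the sign of row $k$ and of column $k$, and replaces every other entry $b(x,y)$ by
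\[
b(x,y)+[b(x,k)]_+[b(k,y)]_+-[b(y,k)]_+[b(k,x)]_+,
\]
where $[t]_+=\max\{t,0\}$. A quiver has \emph{finite mutation type} if repeated mutation produces only finitely many quivers. Subquivers inherit this property.

A \emph{basic quiver} is a quiver with only single edges which is one of the following:
\begin{itemize}
\item a \emph{claw}, that is, any orientation of the Dynkin tree $D_4$;
\item a \emph{diamond}, that is, two oriented triangles which share an edge and whose two remaining vertices are not adjacent;
\item an oriented cycle with at least four vertices.
\end{itemize}
We denote by $e_x$ the standard basis vector of a vertex $x$, and put $e_C=\sum_{x\in C}e_x$ for a subquiver $C$. A vector $u$ is \emph{radical} if $B^Qu=0$. Its \emph{support} is the subquiver on the vertices where $u$ is non-zero.

\begin{theorem}\label{th:main}
Let $Q$ be a connected quiver of finite mutation type with at least three vertices. Then the following are equivalent.
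\begin{enumerate}
\item[(a)] $Q$ comes from a triangulation of a surface.
\item[(b)] Every basic subquiver $S$ of $Q$ has the following two properties:
\begin{enumerate}
\item[(i)] there is a radical vector with coordinates in $\{0,1,-1\}$ whose support lies in $S$ and is either a pair of vertices or a cycle;
\item[(ii)] if $S$ is an oriented cycle of length at least $5$, then $e_S$ is radical.
\end{enumerate}
\item[(c)] Every claw and every diamond in $Q$ has property \textup{(i)}.
\end{enumerate}
\end{theorem}

\noindent
The equivalence of (a) and (b) is Seven's characterization \cite[Theorem~1.2]{S}; the other results of \cite{S} are not considered here. Condition (c) shows that the cycles need not be tested.

Connectedness is implicit in \cite{S}, and some such hypothesis is needed: an edge of weight $3$ together with an isolated vertex satisfies (b) but not (a). This is the only kind of obstruction. Indeed, a vertex, a single edge and a double edge come from a square, a pentagon and an annulus. So the theorem extends, component by component, to every quiver of finite mutation type in which no component is an edge of weight at least $3$.

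The proof in \cite{S} obtains (b) by examining the ways in which up to three further vertices can be attached to an oriented square. In both directions it uses the theorem that the minimal quivers of finite mutation type not coming from surfaces are mutation-equivalent to $E_6$ or $X_6$ \cite[Theorem~5.11, Corollary~5.13]{FSTu}. That theorem rests on a long study of block decompositions, followed by a computer enumeration. We use no result of \cite{S} or \cite{FSTu}. We take from \cite{FST} only the construction of surface quivers and the fact that they are closed under mutation. In particular, we obtain a proof by hand of the following consequence of \cite[Theorem~5.11]{FSTu}.

\begin{corollary}\label{cor:six}
Let $Q$ be as in Theorem~\ref{th:main}. If $Q$ does not come from a triangulation of a surface, then neither does some connected subquiver with at most six vertices.
\end{corollary}

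Let us say where the ideas come from. Our decompositions into cells are a condensed form of the block decompositions of \cite[Theorem~13.3]{FST}, for which Gu \cite{Gu} has given a recognition algorithm. That punctures contribute to the radical is known from the corank formula in \cite[Section~14]{FST}. Identity~\eqref{eq:sum} below is a signed relative of the parity obstruction in \cite[Proposition~2.1(iv)]{S}. Finally, Lemma~\ref{lem:generic} is modelled on the theorem of van Rooij and Wilf \cite{RW}, which recognizes line graphs from their claws and diamonds by constructing a Krausz partition into cliques \cite{K}. Radical triangles play the role of their ``even'' triangles.

Section~\ref{sec:pre} sets up the decompositions and the one consequence of finite mutation type that we need. The proofs are in Section~\ref{sec:proof}.

\section{Preliminary results}
\label{sec:pre}

Two distinct vertices $a,a'$ are \emph{twins} if their rows in $B^Q$ are equal, and \emph{antitwins} if their rows are opposite. Equivalently, $e_a-e_{a'}$, respectively $e_a+e_{a'}$, is radical. In both cases $a$ and $a'$ are not adjacent. Hence $\mu_{a'}$ negates the row of $a'$ and leaves the row of $a$ unchanged, so it turns twins into antitwins and conversely. A mutation at any third vertex takes twins to twins. To \emph{double} a vertex is to add a twin of it. We write $(x,y,z)$ for a triangle oriented from $x$ to $y$ to $z$ to $x$.

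We recall the quiver of an ideal triangulation of an oriented surface with marked points \cite[Definition~4.1]{FST}. Its vertices are the arcs. Each triangle that is not self-folded contributes three arrows, which join its sides in clockwise order. Arrows at boundary segments are omitted, and opposite arrows cancel. Finally, the inner arc of each self-folded triangle is made a twin of the loop that encloses it. For brevity we call these \emph{surface quivers}. Any mutation of a surface quiver is a surface quiver \cite[Section~12]{FST}.

A \emph{cell} is a single arrow or an oriented triangle of single arrows. A \emph{decomposition} of $Q$ consists of a subquiver $P$ and a family of cells $\Delta$ on the vertices of $P$ such that:
\begin{itemize}
\item $B^P=\sum_\Delta B^\Delta$, and each vertex lies in at most two cells;
\item $Q$ is obtained from $P$ by doubling (once) some of the vertices that lie in at most one cell.
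\end{itemize}
Because of cancellation, a cell need not be a subquiver. Note that a radical vector of $P$, extended by zero, is a radical vector of $Q$. Note also that decompositions pass to subquivers. To delete one copy of a doubled vertex, we undo the doubling. To delete any other vertex, we remove it from its cells, so that a triangle becomes an arrow and an arrow disappears.

\begin{proposition}[cf.\ {\cite[Theorem~13.3]{FST}}]\label{prop:cells}
A connected quiver with at least two vertices is a surface quiver if and only if it has a decomposition.
\end{proposition}

\begin{proof}
Given a triangulation, let $P$ consist of the arcs other than the inner arcs of self-folded triangles, and take as cells the non-zero contributions of the triangles. An arc borders at most two triangles, and for an enclosing loop one of these is self-folded. So this is a decomposition.

Conversely, given a decomposition, take one oriented triangle for each cell and label its sides clockwise by the vertices of the cell. If the cell is an arrow, the third side is a boundary segment. Glue sides with equal labels, respecting the orientations. Along a side whose label occurs only once, attach a self-folded triangle if that vertex is doubled, and a triangle with two boundary sides if it is not. The result is a connected triangulated surface with quiver $Q$. It is not one of the degenerate surfaces excluded in \cite{FST}, because $B^Q\ne0$.
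\end{proof}

If a cell $\Delta$ contains the arrow $x\to y$, then
\begin{equation}\label{eq:cell}
B^\Delta(e_x+e_y)=e_x-e_y,
\end{equation}
since the two entries in the row of a third vertex cancel. This gives the following.

\begin{lemma}\label{lem:two}
If two vertices lie together in two cells of a decomposition, then they are joined by a double edge or they are antitwins.
\end{lemma}

\begin{proof}
Call the vertices $x,y$. They lie in no other cell. If the two arrows between them have the same direction, they form a double edge. Otherwise \eqref{eq:cell} shows that $e_x+e_y$ is radical.
\end{proof}

\emph{From now on, $Q$ is connected, has at least three vertices, and is of finite mutation type.} The next lemma is well known \cite{ABBS,DO}. We include a proof along the lines of \cite{DO}.

\begin{lemma}\label{lem:double}
If $b(x,y)\ge2$, then $b(x,y)=2$, and $b(k,x)=b(y,k)\ge0$ for every other vertex $k$.
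\end{lemma}

\begin{proof}
It is enough to show that a connected three-vertex quiver of finite mutation type with an edge of weight at least $2$ is an oriented triangle with weights $2,1,1$ or $2,2,2$. Suppose not, and among the counterexamples in one mutation class choose one of largest total weight. Let $p\ge q\ge r\ge0$ be its weights, and let $v$ be the vertex where the edges of weights $p$ and $q$ meet.

If the quiver is acyclic, mutations at sources bring $v$ into the middle position without changing the weights, and then $\mu_v$ replaces $r$ by $pq+r$. If it is an oriented triangle, $\mu_v$ replaces $r$ by $pq-r$. This exceeds $r$, because $p=2$, $q=r$ is excluded. In both cases the total weight grows. The new quiver is again a counterexample, because in the two permitted triangles a mutation at an end of a double edge preserves the weights. This is a contradiction.
\end{proof}

In particular, \emph{if a vertex has two out-neighbors, then all edges leaving it are single}, and likewise for in-neighbors. We will use this without comment. Finite mutation type enters our proof only through Lemma~\ref{lem:double} and its following extension.

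\begin{lemma}\label{lem:rule}
Let $x,y$ be distinct vertices, and let $Z$ be a set of pairwise non-adjacent vertices with $x\to z\to y$ for all $z\in Z$. Suppose that $b(x,y)+|Z|\ge2$. Then $b(x,y)+|Z|=2$, and every vertex $k\notin Z\cup\{x,y\}$ satisfies
\begin{gather}
b(k,x)+b(k,y)+\sum_{z\in Z}b(k,z)=0,\label{eq:sum}\\
b(k,x)\ge\sum_{z\in Z}[b(z,k)]_+,\qquad b(y,k)\ge\sum_{z\in Z}[b(k,z)]_+.\label{eq:ineq}
\end{gather}
\end{lemma}

\begin{proof}
Mutate once at each vertex of $Z$. The entries $b(x,y)$, $b(k,x)$, $b(y,k)$ become
\[
b(x,y)+|Z|,\qquad b(k,x)-\sum_{z\in Z}[b(z,k)]_+,\qquad b(y,k)-\sum_{z\in Z}[b(k,z)]_+.
\]
By Lemma~\ref{lem:double}, the first is $2$, and the other two are equal and non-negative.
\end{proof}

A non-oriented triangle has only single edges. So Lemma~\ref{lem:rule} applies to it, with $x$ its source, $y$ its sink, and $Z$ consisting of the third vertex.

\section{Proofs of Main Results}
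\label{sec:proof}

In Theorem~\ref{th:main} it is clear that (b) implies (c). We prove the other two implications in turn.

\subsection{Proof of Theorem~\ref{th:main}: (a) implies (b)}

Fix a decomposition of $Q$ and a basic subquiver $S$. Suppose first that $S$ contains a pair of twins or antitwins of $Q$. Then (i) holds. Property (ii) is vacuous, since no two vertices of a cycle of length at least $5$ have the same neighbors.

Suppose now that $S$ contains no such pair. Then it contains at most one copy of each doubled vertex, so we may assume that $S\subset P$. By Lemma~\ref{lem:two}, each edge of $S$ lies in exactly one cell, and no cell contains two non-adjacent vertices of $S$. Hence $S$ is not a claw, for its center would lie in three cells.

We claim that $S$ contains an oriented cycle $C$ such that no cell contains three vertices of $C$. If $S$ is a cycle, take $C=S$. If $S$ is a diamond, the cell containing the shared edge misses one of the other two vertices; let $C$ be the triangle through that vertex.

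The edges of $C$ thus lie in distinct cells. Each vertex of $C$ lies in the cells of its two edges, and therefore in no others. By \eqref{eq:cell},
\[
B^Pe_C=\sum_{x\to y\text{ in }C}(e_x-e_y)=0.
\]
So $e_C$ is radical, which proves (i) and (ii). \qed

\subsection{Proof of Theorem~\ref{th:main}: (c) implies (a)}

The first lemma constructs the triangulation when there are no twins or antitwins. The other three serve to put twins back. We call a triangle $T$ \emph{radical} if $e_T$ is radical.

\begin{lemma}\label{lem:generic}
Suppose that $Q$ has no claws and no twins, and that every diamond contains a radical triangle. Then $Q$ is a surface quiver.
\end{lemma}

\begin{proof}
If two double edges meet, Lemma~\ref{lem:double} shows that $Q$ is the oriented triangle with weights $2,2,2$, which is a sum of two cells. So we assume that no two double edges meet. We begin with three observations.

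\smallskip
(1) \emph{At most two arrows leave any vertex $v$, and at most two enter it.}
Three arrows leaving $v$ would end at three different vertices. As there is no claw, two of these would form with $v$ a non-oriented triangle with source $v$. The third would then violate \eqref{eq:ineq}. The argument for entering arrows is symmetric.

\smallskip
(2) \emph{If $x\to v\to y$ and $x'\to v$ with $x'\ne x$, then $b(y,x)>0$ or $b(y,x')>0$.}
As there is no claw, two of $x,x',y$ are adjacent. If $x$ and $x'$ are, then \eqref{eq:sum} for the non-oriented triangle $\{x,x',v\}$ gives $b(y,x)+b(y,x')=1$. If $b(x,y)>0$, then \eqref{eq:ineq} for the non-oriented triangle $\{x,v,y\}$ gives $b(y,x')\ge1$. The case $b(x',y)>0$ is symmetric, and in the remaining cases there is nothing to prove.

\smallskip
(3) \emph{Two oriented triangles $(c,d,a)$ and $(c,d,a')$ sharing a single edge $c\to d$ form a diamond, and exactly one of them is radical.}
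The other four edges are single. If $a,a'$ were adjacent, then $c$ would violate \eqref{eq:sum} for the non-oriented triangle $\{d,a,a'\}$. So we have a diamond. If both triangles were radical, then $a,a'$ would be twins.

\smallskip
Now \emph{discard} the radical triangle of each diamond, and \emph{keep} all other oriented triangles of $Q$. In particular, a triangle is kept if it is not radical or if it has a double edge. By (3), a single edge lies in at most one kept triangle. By (1), a double edge lies in at most two. We may therefore take as cells the kept triangles, each using three arrows of its own, together with all the arrows left over. These cells add up to $Q$, and it remains to show that each vertex $v$ lies in at most two of them.

This is clear if $v$ meets at most two arrows. Otherwise, reversing all arrows if necessary, we may assume that two arrows enter $v$. It is enough to show that \emph{every arrow leaving $v$ is used by a kept triangle}, because then every cell at $v$ uses one of the two entering arrows.

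If $v$ meets a double edge, this follows from Lemma~\ref{lem:double}. Indeed, if $w\Rightarrow v\to y$, then $(w,v,y)$ is a kept triangle. If $v\Rightarrow y$, then each of the two in-neighbors of $v$ forms a kept triangle with $v$ and $y$.

So let $x\to v$, $x'\to v$ and $v\to y$ be single edges, and suppose that $v\to y$ lies in no kept triangle. By (2) we may assume that $T=(x,v,y)$ is an oriented triangle. It has been discarded. Hence it is radical, and it forms a diamond with a kept triangle $T'$. Let $w$ be the vertex of $T'$ outside $T$.

Since $T$ is radical, $b(x,x')+b(y,x')=b(x',v)=1$. If $b(y,x')>0$, then by (3) the triangle $(x',v,y)$ is not radical, so it is kept, contrary to our assumption. Therefore $b(x,x')>0$. The edge shared by $T$ and $T'$ is not $v\to y$, which leaves two possibilities.

If it is $y\to x$, then $w$ is an out-neighbor of $x$ not adjacent to $v$. So $x$ has three out-neighbors $v,x',w$, contradicting (1).

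If it is $x\to v$, then $v\to w\to x$ and $w$ is not adjacent to $y$. By \eqref{eq:sum} for the non-oriented triangle $\{x,x',v\}$, neither $y$ nor $w$ is adjacent to $x'$. So $\{v,x',y,w\}$ is a claw, again a contradiction.
\end{proof}

The next three lemmas do not use condition (c).

\begin{lemma}\label{lem:pair}
Suppose that $Q$ is not a surface quiver, and that a vertex $a$ has a twin or antitwin $a'$. Then all edges at $a$ are single. Moreover, $a$ has at most two out-neighbors, and if it has two, they are twins. The same holds for in-neighbors.
\end{lemma}

\begin{proof}
Mutating at $a'$ if necessary, we assume that $a,a'$ are antitwins. A double edge at $a$ would give a path of two double edges between the non-adjacent vertices $a$ and $a'$, contradicting Lemma~\ref{lem:double}. Let $X$ and $Y$ be the sets of out-neighbors and in-neighbors of $a$, so that
\[
a\to x\to a'\to k\to a\qquad(x\in X,\ k\in Y).
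\]
Exchanging $a$ and $a'$ exchanges $X$ and $Y$, so it is enough to consider $X$.

No two vertices $x,x'\in X$ are adjacent, for otherwise $a'$ would violate \eqref{eq:sum} for the non-oriented triangle $\{a,x,x'\}$. If $|X|\ge2$, we can thus apply Lemma~\ref{lem:rule} to $a,a'$ with $Z=X$. It shows that $X$ has exactly two elements $x,x'$, and that
\begin{equation}\label{eq:pair}
b(k,x)=-b(k,x'),\qquad |b(k,x)|\le b(k,a)\qquad\text{for } k\notin\{a,a',x,x'\}.
\end{equation}
In particular, every such $k$ adjacent to $x$ or $x'$ lies in $Y$. If there is none, then $x,x'$ are twins, as required. Otherwise we may assume that $x'\to k\to x$ for some $k\in Y$, and we derive a contradiction.

If $Y=\{k,l\}$, the analogue of \eqref{eq:pair} for $Y$ gives $x\to l\to x'$, and shows that no further vertex is adjacent to $Y$. So $Q$ has six vertices, and it is the sum of the cells
\[
(a,x',k),\qquad(a',k,x),\qquad(a,x,l),\qquad(a',l,x').
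\]
If $Y=\{k\}$, a further vertex is adjacent to none of $a,a',x,x'$. By \eqref{eq:sum} for the non-oriented triangle $\{k,a,x\}$, it is not adjacent to $k$ either. So $Q$ is the preceding quiver with $l$ deleted. In both cases $Q$ has a decomposition.
\end{proof}

\begin{lemma}\label{lem:triple}
Suppose that $Q$ is not a surface quiver. Then each vertex has at most one twin or antitwin in all.
\end{lemma}

\begin{proof}
Suppose not. After mutations we have three mutual twins $a_1,a_2,a_3$. They have at most one out-neighbor: by Lemma~\ref{lem:pair}, two out-neighbors would be twins, and so could not have three in-neighbors. Likewise they have at most one in-neighbor.

We may assume that they have both. Indeed, suppose that $x$ is their only neighbor. A claw is a surface quiver, so $x$ has another neighbor $k$. Mutating at all the $a_i$ if necessary, we make the paths from $k$ through $x$ to $a_i$ oriented. Then $\mu_x$ makes $k$ a second neighbor of the $a_i$, which remain twins.

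Thus $x\to a_i\to y$ for some $x,y$. By Lemmas~\ref{lem:double} and~\ref{lem:rule}, $b(y,x)$ is $1$ or $2$. If it is $1$, we mutate at all the $a_i$ and exchange the names of $x$ and $y$. So we may assume that $y\Rightarrow x$.

If $Q$ has more than five vertices, then Lemma~\ref{lem:double} gives a sixth vertex $k$ with $x\to k\to y$. Apply Lemma~\ref{lem:rule} with $Z=\{a_1,a_2,a_3,k\}$. For a seventh vertex $l$, \eqref{eq:ineq} gives $b(l,x)\ge0$, whereas Lemma~\ref{lem:double} gives $b(l,y)=b(x,l)\ge0$. So $l$ is adjacent to neither $x$ nor $y$, and by \eqref{eq:sum} it is not adjacent to $k$. As $Q$ is connected, there is no seventh vertex.

Hence $Q$ is obtained from the two cells $(x,a_1,y)$ and $(x,a_3,y)$ by doubling $a_1$ and possibly $a_3$. This is a decomposition, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $P$ be a subquiver of $Q$ that contains exactly one vertex from each class of vertices with equal rows. If $P$ has a decomposition, then $Q$ is a surface quiver.
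\end{lemma}

\begin{proof}
Suppose that $Q$ is not a surface quiver. By Lemma~\ref{lem:triple}, it is obtained from $P$ by doubling some vertices once. Twins or antitwins in $P$ remain so in $Q$. In particular $P$ has no twins, so its decomposition expresses $B^P$ itself as a sum of cells. Since these cells do not give a decomposition of $Q$, some vertex $c$ of $P$ lies in two cells and has a twin $c'$ in $Q$.

By Lemmas~\ref{lem:pair} and~\ref{lem:triple}, $c$ has no double edge and no antitwin. So, by Lemma~\ref{lem:two}, its two cells have only $c$ in common, and no arrow at $c$ is cancelled. By Lemma~\ref{lem:pair}, $c$ has at most one in-neighbor and one out-neighbor in $P$. Its two cells are therefore arrows $x\to c$ and $c\to y$. Each of $x,y$ lies in at most one further cell, and such a cell does not contain $c$. Lemma~\ref{lem:rule} with $Z=\{c,c'\}$ gives $b(x,y)\le0$.

\smallskip
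Case 1. \emph{Some cell contains both $x$ and $y$.} Then $y\to x$. If this cell is an arrow, then $P$ is an oriented triangle. Taking $P$ as a single cell instead, we may double any of its vertices, so $Q$ has a decomposition, a contradiction. If the cell is a triangle $(y,x,w)$, apply Lemma~\ref{lem:rule} with $Z=\{c,c',w\}$. A vertex of $P$ other than $x,y,c,w$ is adjacent to none of $x,y,c,c'$, so by \eqref{eq:sum} it is not adjacent to $w$. Thus $c$ and $w$ are twins in $P$, a contradiction.

\smallskip
Case 2. \emph{No cell contains both $x$ and $y$.} Then $b(x,y)=0$, and Lemma~\ref{lem:rule} with $Z=\{c,c'\}$ gives
\[
b(k,x)=b(y,k)\ge0\qquad\text{for all vertices $k\ne x,y,c$ of $P$}.
\]
A further cell at $x$ has no arrow leaving $x$, and a further cell at $y$ has no arrow entering $y$. So, if there are further cells, they are two arrows $y\to k$ and $k\to x$. Then $k$ has no other neighbors in $P$ and is an antitwin of $c$, which is impossible. Hence $P$ is the path $x\to c\to y$. Its ends are antitwins, so by Lemma~\ref{lem:triple} they are not doubled. Then $Q$ is a square, whose four arrows form a decomposition, a contradiction.
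\end{proof}

We can now prove that (c) implies (a), by induction on the number of vertices. Suppose that $Q$ satisfies (c) but is not a surface quiver.

Assume first that $Q$ has no twins and no antitwins. Then the vector in (i) cannot be supported on a pair of vertices, so its support is a cycle. Hence $Q$ has no claws. In a diamond the support is one of the two triangles $T$, and the vector is $\pm e_T$, because $e_T$ spans the kernel of $B^T$. This contradicts Lemma~\ref{lem:generic}.

So $Q$ has a pair $a,a'$ of twins or antitwins. The subquiver $Q\setminus a$ is connected, since $a'$ has the same neighbors as $a$, and it inherits (c). If it has at least three vertices, it is a surface quiver by induction. Otherwise it is a single edge by Lemma~\ref{lem:pair}, so again it is a surface quiver.

Let $Q'$ be the one of $Q$ and $\mu_{a'}(Q)$ in which $a,a'$ are twins. Then $Q'\setminus a$ equals $Q\setminus a$ or $\mu_{a'}(Q\setminus a)$, so it is a surface quiver. The subquiver $P$ of Lemma~\ref{lem:lift} for $Q'$ can be chosen inside $Q'\setminus a$, and therefore has a decomposition. By that lemma $Q'$ is a surface quiver, and hence so is $Q$. This contradiction completes the proof. \qed

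\subsection{Proof of Corollary~\ref{cor:six}}

By Theorem~\ref{th:main}, some claw or diamond $S$ in $Q$ fails (i). The kernel of $B^S$ is a plane. Up to sign it contains exactly three vectors of the form allowed in (i), and no two of them are proportional. For a claw there is one for each pair of leaves. For a diamond there is one for each triangle and one for the non-adjacent pair.

Each vertex $k\notin S$ defines a linear form $u\mapsto(B^Qu)_k$ on this plane. None of the three vectors is radical for $Q$, so some $k$ gives a non-zero form. This form vanishes on at most one of the three vectors. If it does vanish on one, choose a second vertex whose form does not vanish on that vector. Adding these one or two vertices to $S$, we obtain a connected subquiver with at most six vertices in which $S$ fails (i). By Theorem~\ref{th:main}, it is not a surface quiver. \qed

\end{document}
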